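\documentclass[a4paper,10pt,twoside]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\id}{\mathsf{id}}
\newcommand{\vect}{\mathsf{vec}}
\newcommand{\Desc}{\mathsf{Desc}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ov}{\overline}

\begin{document}

\title{Hopf modules in duoidal categories beyond separability}
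\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and B\"ohm proved the fundamental theorem of Hopf modules for weak
bimonoids in a duoidal category with split idempotents, assuming that a
canonical functor $H$ is separable. The theorem is shown to hold whenever $H$
is comonadic and reflects split monomorphisms. Neither condition suffices
alone. For the version of the theorem relative to a subcategory, their
conjunction is the weakest possible hypothesis on $H$, among functors between
complete and cocomplete categories. A second theorem needs no hypothesis on
$H$: the Galois and co-Galois morphisms are both invertible if and only if both
comparison functors to the category of Hopf modules are localizations. The
morphisms which these functors invert are determined.
\end{abstract}
\maketitle

\section*{Introduction}

A bialgebra over a field is a Hopf algebra if and only if its Galois map is
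invertible, and if and only if the free functor from vector spaces to Hopf
modules is an equivalence. In a duoidal category $\cM$ in the sense of
\cite{AM}, the relation between the last two conditions depends on $\cM$.
There are now two monoidal products $\circ$ and $\bullet$, with units $I$ and
$J$. Either the $I$-comodules or the $J$-modules can take the place of vector
spaces, and they are connected by a left adjoint functor
$H=(-)\circ J:\cM^I\to\cM_J$ which need not be an equivalence.

Suppose that idempotent morphisms in $\cM$ split. For a bimonoid $A$, B\"ohm,
Chen and Zhang \cite{BCZ} constructed a comparison functor $K$ to the category
of Hopf modules, and a Galois morphism $\beta$. For fully faithful $H$ they
proved the {\em fundamental theorem}: $K$ is an equivalence if and only if
$\beta$ is invertible. Mesablishvili and Wisbauer \cite{MW} derived this from a
factorization of $H$. With their method, Chen and B\"ohm
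\cite[Theorem 6.2]{CB} extended the theorem to weak bimonoids and to separable
$H$. Related results use exactness assumptions or more structure. Aguiar and
Chase \cite{AC} treat bimonads acting on module categories, with assumptions on
equalizers, and \cite{MW2} treats weak braided bimonads. B\"ohm and Lack
\cite{BL} consider the duoidal categories arising from naturally Frobenius
map-monoidales. Under conservativity assumptions, they show that the Galois
condition, the fundamental theorem and their duals are all equivalent to the
existence of an antipode. In duoidal categories with a reversion, an antipode
makes the Galois and co-Galois maps invertible \cite{ABCS}.

Our first aim is to determine what has to be assumed about $H$. In Section
\ref{sec:fthm} we prove the fundamental theorem for all weak bimonoids when $H$
is comonadic and a {\em Maschke} functor; that is, it reflects split
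monomorphisms. The proof uses the factorization of \cite{MW,CB}. It also
applies to Hopf modules in any subcategory closed under the relevant
operations. In Section \ref{sec:optimal} we realize composable pairs of
adjunctions by Galois bimonoids acting on such subcategories. This yields a
converse (Theorem \ref{thm:optimal}): a left adjoint between complete and
cocomplete categories guarantees the fundamental theorem, wherever it occurs as
such a restriction of $H$, if and only if it is a comonadic Maschke functor.
The examples in Section \ref{sec:examples} involve no subcategories. They show
that our hypothesis is strictly weaker than separability, and that neither half
of it suffices. In particular, the fundamental theorem can fail for comonadic
$H$.

Our second aim is a theorem with no assumption on $H$. It is obtained in
Section \ref{sec:general} by considering $\beta$ together with its dual. Both
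are invertible if and only if $K$ has a fully faithful right adjoint and the
dual comparison functor has a fully faithful left adjoint (Theorem
\ref{thm:general}). Then the category of Hopf modules is the localization of
the domain of $K$ at the morphisms inverted by $(-)\circ J$. So it depends on
the weak bimonoid only through its base monoid.

\section{Preliminaries}\label{sec:prelims}

We follow the notation of \cite{CB}. In particular, a dot denotes composition
of morphisms, and associativity and unit constraints are suppressed. Functor
categories are formed in a sufficiently large universe.

\subsection{Comonadic functors and Maschke functors}\label{sec:beck}

Let $F:\cB\to\cD$ be a functor between categories with split idempotents, with
right adjoint $F_*$ and unit $\nu$. Write $\Desc(F)$ for the category of
comodules over $FF_*$, and $K_F:\cB\to\Desc(F)$ for the comparison functor.
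A parallel pair $f,g$ is {\em contractible} if $t.f=\id$ and $f.t.g=g.t.g$ for
some $t$. Such a pair has a split equalizer, obtained by splitting $t.g$. A
pair is {\em $F$-contractible} if its image under $F$ is contractible. We use
Beck's theorem in the following form, see \cite[Section 3.3]{BW}.
\begin{itemize}
\item[(B1)] $K_F$ is fully faithful if and only if every fork which $F$ takes
to a split equalizer is an equalizer. It suffices to test the forks
$Z\to F_*FZ\rightrightarrows F_*FF_*FZ$.
\item[(B2)] If $F$-contractible pairs have equalizers, then $K_F$ has a right
adjoint. It takes a comodule $M$ to the equalizer of a pair whose image under
$F$ has the split equalizer $M$.
\item[(B3)] $F$ is comonadic if and only if it is conservative and
$F$-contractible pairs have equalizers which $F$ preserves.
\end{itemize}

A {\em Maschke} functor \cite{CM} is one which reflects split monomorphisms.
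For $F$ as above, this is equivalent to each $\nu_Z$ being a split
monomorphism, and also to each $Z$ being a retract of some $F_*D$. Indeed,
$F\nu_Z$ always splits. Conversely, if $f:Z\to Z'$ and $Ff$ is a split
monomorphism, then $\cB(f,F_*D)$ is surjective, hence so is $\cB(f,Z)$ when $Z$
is a retract of $F_*D$. In comparison, $F$ is {\em separable} if and only if
$\nu$ has a {\em natural} retraction \cite{Ra}. A separable $F$ is thus
Maschke, and it is comonadic by \cite[Proposition 3.16]{Me}.

\subsection{Weak bimonoids and their Hopf modules}\label{sec:wb}

Let $(\cM,\circ,I,\bullet,J)$ be a duoidal category
\cite[Definition 6.1]{AM} with split idempotents. Its structure morphisms are
$\delta:I\to I\bullet I$, $\varpi:J\circ J\to J$, $\tau:I\to J$ and
$$
\zeta:(P\bullet Q)\circ(R\bullet S)\to(P\circ R)\bullet(Q\circ S).
$$
Modules are right modules for $\circ$ and comodules are right comodules for
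$\bullet$. The functor $H=(-)\circ J:\cM^I\to\cM_J$ has the right adjoint
$G=(-)\bullet I$. Reversing all morphisms and interchanging the two products is
a duality, denoted by $\ast$.

A {\em weak bimonoid} \cite[Section 2]{CB} is a $\circ$-monoid $(A,\mu,\eta)$
and $\bullet$-comonoid $(A,\Delta,\varepsilon)$ such that
$\Delta.\mu=(\mu\bullet\mu).\zeta.(\Delta\circ\Delta)$, and such that the
equation
$$
(I\bullet A\bullet\mu\bullet A).(\zeta\bullet A).
(((I\bullet A)\circ u)\bullet A).u=(I\bullet A\bullet\Delta).u,
\qquad u:=(I\bullet\Delta.\eta).\delta,
$$
holds along with its seven images under $\ast$ and the reversals of the
products. We need only the following consequences.

\begin{itemize}
\item[(W1)] \cite[Section 5]{CB}. For an $A$-module $(Q,\gamma)$ put
$$
\alpha_Q=(\gamma\bullet\mu).\zeta.((Q\bullet A)\circ\Delta),\qquad
\chi_Q=\alpha_Q.((Q\bullet A)\circ\eta).
$$
A {\em Hopf module} is a module $(M,\gamma)$ and comodule $(M,\varrho)$ with
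$\varrho.\gamma=\alpha_M.(\varrho\circ A)$. The forgetful functor
$U:\cM^A_A\to\cM_A$ on Hopf modules is comonadic. Its right adjoint $C$ is
obtained by splitting the idempotents $\chi_Q$. The inclusion
$\iota:CQ\to Q\bullet A$ intertwines the action with $\alpha_Q$, and the
coaction with $Q\bullet\Delta$. The unit $\nu_M:M\to CUM$ satisfies
$\iota.\nu_M=\varrho$.

\item[(W2)] \cite[Lemmas 3.4 and 3.5, Proposition 4.2, (5.4)]{CB}. There is a
separable Frobenius monoid $L=L_\bullet$ in $(\cM^I,\circ)$. It is a split
equalizer in $\cM^I$ of
$$
\Delta\bullet I,\quad
((\chi_A.(A\bullet\eta))\bullet I).(A\bullet\delta)\ :\
A\bullet I\rightrightarrows A\bullet A\bullet I.
$$
Its $\ast$-dual $L_\circ$ is a $J$-module, and $L\cong L_\circ\bullet I$ in
$\cM^I$. The forgetful functor $V:\cM^I_L\to\cM^I$ is monadic and separable,
and $(-)\circ L$ is both its left and its right adjoint
\cite[proof of Proposition 6.1]{CB}.

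\item[(W3)] \cite[Propositions 5.3 and 5.5]{CB}. There is a functor
$K_0:\cM^I\to\cM^A_A$ taking $(Z,\varrho)$ to the free module $Z\circ A$ with
the coaction $\zeta.(\varrho\circ\Delta)$. There is a {\em comparison functor}
$K=(-)\circ_LA:\cM^I_L\to\cM^A_A$ for which the projections $K_0VZ\to KZ$ are
morphisms of Hopf modules. The functor $Y=UK$ has the right adjoint
$Y_*=(-)\bullet I$.

\item[(W4)] \cite[(6.1)]{CB}. There is a functor $\Theta$, from the full
subcategory of $\cM_A$ on the objects $YZ$ to $\cM_J$, with $\Theta Y\cong HV$.

\item[(W5)] \cite[proof of Theorem 2.5 and Appendix]{CB}. For
$X=(J\circ A)\bullet A$, the morphism
$\kappa=((\varpi.(J\circ\varepsilon.\mu))\bullet(A\circ A)).\zeta:
X\circ(A\bullet A)\to A\circ A$ satisfies
$$
\kappa.(X\circ\Delta)=
(A\circ\mu).(\kappa\circ A).(X\circ\Delta.\eta\circ A).
$$
\end{itemize}

Precomposing the last equation with $((\tau\circ A)\bullet A)\circ A$ and
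postcomposing it with $\mu$ gives
\begin{equation}\label{eq:counit}
(\varepsilon\bullet A).\alpha_A=
\mu.(((\varepsilon\bullet A).\chi_A)\circ A).
\end{equation}
By (W3), the canonical isomorphism $Z\circ A\cong(Z\circ L)\circ_LA$ is one of
Hopf modules. By separability, each $L$-module $Z$ is naturally a retract of
$VZ\circ L$. Hence
\begin{equation}\label{eq:retract}
K_0\cong K(-\circ L),\qquad\text{and $K$ is a natural retract of $K_0V$.}
\end{equation}
The {\em Galois morphism} $\beta_Q:KY_*Q\to CQ$ is the transpose of the counit
$YY_*Q\to Q$. Its image under $U$ is the comonad morphism \cite[(5.9)]{CB}. If
it is invertible, then it identifies $K$ with $K_Y$. Moreover, $K$ is an
equivalence if and only if $\beta$ is invertible and $Y$ is comonadic
\cite[Proposition 1.3]{MW}. Any bimonoid is a weak bimonoid, with $L\cong I$
and $CQ=Q\bullet A$.

\section{The Fundamental Theorem for Maschke functors}\label{sec:fthm}

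In this section we weaken the separability assumption of
\cite[Theorem 6.2]{CB}. In the spirit of the module categories of \cite{AC}, we
allow the Hopf modules to range over a subcategory, which need not contain $A$.

\begin{definition}
A full subcategory $\cC$ of $\cM$ is {\em $A$-stable} if it is closed under
retracts, and under $(-)\circ X$ and $(-)\bullet X$ for
$X\in\{I,J,A,A\bullet I\}$.
\end{definition}

We write $\cC^I$, $\cC^A_A$, and so on, for the categories of (co)modules whose
underlying object is in $\cC$. Idempotents split in them. Since $L$ is a
retract of $A\bullet I$, all the functors of Section \ref{sec:wb} restrict to
these categories, and the criterion at the end of that section applies to the
restrictions. We indicate them by a subscript, as in $H_\cC:\cC^I\to\cC_J$.

The following argument is an instance of Par\'e's description of absolute
(co)limits \cite{Pa}.

\begin{lemma}\label{lem:absolute}
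Let $F:\cB\to\cD$ be a left adjoint Maschke functor. Any fork which $F$ takes
to a split equalizer is an absolute equalizer.
\end{lemma}

\begin{proof}
Let the fork consist of $e:E\to X$ and $f,g:X\to X'$. Each functor
$\cB(-,F_*D)\cong\cD(F-,D)$ takes it to a coequalizer of sets. Every object $Z$
is a retract of some $F_*D$, so the same is true of $\cB(-,Z)$. Choosing $Z=E$
gives $r$ with $r.e=\id$. Now $\id_X$ and $e.r$ have the same composite with
$e$. So choosing $Z=X$ shows that they are joined by a finite zigzag of pairs
$(t.f,t.g)$, with $t:X'\to X$. If $\Phi$ is any functor and
$\Phi f.x=\Phi g.x$, it follows that $x=\Phi e.\Phi r.x$. This factorization
through the split monomorphism $\Phi e$ is unique.
\end{proof}

\begin{theorem}\label{thm:fthm}
Let $A$ be a weak bimonoid in a duoidal category $\cM$ with split idempotents,
and let $\cC$ be an $A$-stable subcategory; for instance $\cC=\cM$. Suppose
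that $H_\cC$ is comonadic.
\begin{itemize}
\item[(1)] If $\beta$ is invertible on $\cC_A$, then
$K_\cC:\cC^I_L\to\cC^A_A$ is fully faithful and has a right adjoint.
\item[(2)] If $H_\cC$ is also a Maschke functor, then $K_\cC$ is an equivalence
if and only if $\beta$ is invertible on $\cC_A$.
\end{itemize}
\end{theorem}

\begin{proof}
We omit the subscript $\cC$. Being monadic, $V$ is conservative and creates
equalizers.

(1) If $Y$ takes a fork to a split equalizer, then so does $HV$ by (W4). By
(B1) for $H$, its image under $V$ is an equalizer, hence so is the fork itself.
Thus $K_Y$ is fully faithful. Next, a $Y$-contractible pair is
$HV$-contractible by (W4). By (B3), its image under $V$ has an equalizer
preserved by $H$. So the pair has an equalizer, which $HV$ takes to a split
equalizer. By (B2), $K_Y$ has a right adjoint. Finally, an invertible $\beta$
identifies $K$ with $K_Y$.

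(2) Both $H$ and $V$ are left adjoint Maschke functors, hence so is $HV$. By
Lemma \ref{lem:absolute}, the equalizers of $Y$-contractible pairs found above
are absolute, so $Y$ preserves them. Since $HV$ is conservative, so is $Y$ by
(W4). Thus $Y$ is comonadic, and the claim follows from the criterion at the
end of Section \ref{sec:wb}.
\end{proof}

For $\cC=\cM$ and separable $H$, part (2) is \cite[Theorem 6.2]{CB}.

\section{Galois bimonoids from adjunctions}\label{sec:optimal}

In this section we prove a converse of Theorem \ref{thm:fthm}~(2). We call a
weak bimonoid {\em Galois} if its $\beta$ is invertible.

Any monoidal category $(\cM,\bullet,J)$ with finite coproducts is duoidal, with
$\circ$ the coproduct $+$ and $I$ the initial object \cite[Example 6.19]{AM}.
The components of $\zeta$ are $\mathrm{in}_1\bullet\mathrm{in}_1$ and
$\mathrm{in}_2\bullet\mathrm{in}_2$; no preservation of coproducts by $\bullet$
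is required. Every comonoid $A$ is a bimonoid in a unique way, and $\cM_A$ is
the category of objects under $A$. The first component of
$\beta_Q:(Q\bullet I)+A\to Q\bullet A$ is $Q\bullet\eta$. The duoidal
categories constructed in this section and the next are of this kind.

\begin{lemma}\label{lem:initial}
Let $\cP$ be a full monoidal subcategory of such a category
$(\cM,\bullet,J)$. Suppose that $A$ is an object for which $\cM(A,X)$ is a
singleton if $X\in\cP$, and empty otherwise. Then $A$ is a bimonoid,
$\cM_A=\cP$, and $(-)\circ A$ is the reflection onto $\cP$. Moreover, $A$ is
Galois if $Q\bullet\eta$ is a universal arrow to $\cP$ for each $Q\in\cP$.
\end{lemma}

\begin{proof}
The initial object $A$ of the monoidal category $\cP$ is a comonoid in a unique
way. The objects under $A$ are those of $\cP$, and $X\to X+A$ is a universal
arrow to $\cP$. The last claim follows by uniqueness of universal arrows.
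\end{proof}

Let $n\in\{1,2\}$. Consider finitely cocomplete categories
$\cE_0,\dots,\cE_n$ and functors $F_i:\cE_{i-1}\to\cE_i$ with right adjoints
$R_i$. Their {\em collage} $\cE$ contains the $\cE_i$ as disjoint full
subcategories. We call $|e|=i$ the {\em level} of $e\in\cE_i$. If $|e|=i$ and
$|e'|=j$, then $\cE(e,e')$ is $\cE_j(F_j\cdots F_{i+1}e,e')$ for $i\le j$, and
empty for $i>j$. The functors $F_i$ provide universal arrows from $e$ to higher
levels, and these arrows are epimorphisms in $\cE$. The functors $R_i$ provide
universal arrows to $e$ from lower levels. Finite colimits exist in $\cE$: one
moves a diagram to its highest level and takes the colimit there.

Let $\cN$ be the following category. Its objects are the functors
$X:\cE\to\cE$ which restrict to the identity on $\cE_0$ and satisfy
$$
|Xe|=\min(|X|,|e|)\qquad\text{for all }e,
$$
for a number $|X|\in\{0,\dots,n\}$ called the level of $X$. Its morphisms are
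the natural transformations whose components on $\cE_0$ are identities. Levels
do not decrease along morphisms. The category $\cN$ is strict monoidal, with
$X\bullet P=PX$ and $J$ the identity functor.

\begin{proposition}\label{prop:N}
The category $\cN$ has finite coproducts and split idempotents. Its objects of
positive level are the modules over a Galois bimonoid $A$, as in Lemma
\ref{lem:initial}.
\end{proposition}

\begin{proof}
Let $c_e:Ie\to e$ be the universal arrow from level $0$, chosen to be the
identity for $e\in\cE_0$. This defines $I\in\cN$. The morphisms
$Xc_e:Ie\to Xe$ form a morphism $I\to X$, and naturality at $c_e$ shows that it
is the only one. So $I$ is initial. Consequently, the pushouts of
$Xe\leftarrow Ie\to Pe$ define a coproduct $X+P$, of level $\max(|X|,|P|)$.
Idempotents split pointwise.

For $|e|>0$, let $\eta_e:Ie\to Ae=F_1Ie$ be the universal arrow to positive
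levels. For $|e|=0$, let $\eta_e$ be the identity. This defines an object $A$
of level $1$. If $|X|>0$, then $I\to X$ extends uniquely along $\eta$. So Lemma
\ref{lem:initial} applies to the objects of positive level. If $|Q|>0$, then
$Q\bullet\eta$ has the components $\eta_{Qe}$, which are universal arrows for
all $e$ of positive level. Hence any morphism from $Q\bullet I$ to an object of
positive level extends uniquely along $Q\bullet\eta$.
\end{proof}

\begin{proposition}\label{prop:realize}
For any left adjoint functors $F_1:\cE_0\to\cE_1$ and $F_2:\cE_1\to\cE_2$
between finitely cocomplete categories, there are a duoidal category $\cM$ with
split idempotents, a Galois bimonoid $A$ in it, and an $A$-stable subcategory
$\cC$, such that $H_\cC$ is equivalent to $F_2F_1$ and $K_\cC$ is equivalent to
$K_{F_1}$.
\end{proposition}

\begin{proof}
Let $\cM$ consist of three disjoint full subcategories $\cN$, $\cE$ and
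$\{\top\}$, where $\top$ is terminal. The only further morphisms are a single
morphism $X\to e$ for each $X\in\cN$ and $e\in\cE$ with $|X|\le|e|$.
Idempotents split in $\cM$. The object $I$ remains initial, and binary
coproducts in $\cN$ and in $\cE$ remain coproducts. The coproduct $e+X$ is
obtained by moving $e$ to level $\max(|e|,|X|)$. Any coproduct involving $\top$
is $\top$.

Extend the product of $\cN$ by
$$
e\bullet X=Xe,\qquad X\bullet e=e,
$$
and let all remaining products be $\top$. These formulae also define the
product of two morphisms which stay within one of the three parts each. For any
other pair of morphisms, either the product of the targets is $\top$, or it is
in $\cE$ while the product of the sources is in $\cN$ and has no greater level.
So there is exactly one choice. Functoriality, strict associativity and strict
unitality are immediate from the formulae within $\cN$ and $\cE$. In all other
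cases they are equations in one-element hom sets.

Lemma \ref{lem:initial} applies to $A$, with $\cP$ consisting of $\top$ and all
objects of positive level. For $e\in\cE$ of positive level,
$e\bullet\eta=\eta_e$ is a universal arrow. Together with Proposition
\ref{prop:N}, this shows that $A$ is Galois in $\cM$.

The subcategory $\cC=\cE$ is $A$-stable. On it, $(-)\bullet I$ is the
coreflection onto $\cE_0$ and $(-)\circ J$ is the reflection onto $\cE_2$. So
$\cC^I=\cE_0$, $\cC_J=\cE_2$ and $H_\cC=F_2F_1$. Likewise, $Y_\cC$ is $F_1$
followed by the inclusion of $\cE_1$ in $\cC_A$. A comodule over the comonad
induced by $Y_\cC$ is a retract of an object of $\cE_1$, so it lies in $\cE_1$,
where that comonad is $F_1R_1$. Thus $K_{Y_\cC}=K_{F_1}$, and $\beta$
identifies this functor with $K_\cC$.
\end{proof}

\begin{theorem}\label{thm:optimal}
Let $F:\cB\to\cD$ be a left adjoint between finitely cocomplete categories,
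where $\cB$ is locally small and has small products. The following are
equivalent.
\begin{itemize}
\item[(a)] $F$ is a comonadic Maschke functor.
\item[(b)] The functor $K_\cC$ is an equivalence for any Galois weak bimonoid
$A$ in any duoidal category with split idempotents, and any $A$-stable
subcategory $\cC$ such that $H_\cC$ is equivalent to $F$.
\item[(c)] Assertion {\rm (b)} holds for bimonoids.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) is Theorem \ref{thm:fthm}, and (b)$\Rightarrow$(c) is
trivial. Assume (c). By Proposition \ref{prop:realize}, whenever $F=F_2F_1$ as
in that proposition, $F_1$ is comonadic. In particular $F$ is comonadic.

Fix $Z\in\cB$ and put
$$
F_1=(F,\cB(-,Z)):\cB\to\cD\times\mathsf{Set}^{\mathrm{op}}.
$$
This has the right adjoint $(D,S)\mapsto F_*D\times Z^S$. The projection $F_2$
onto $\cD$ has the right adjoint $D\mapsto(D,\emptyset)$. Hence $F_1$ is
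comonadic.

Let $p,q$ be the cokernel pair of $\nu_Z:Z\to F_*FZ$. Then $Fp,Fq$ is the
cokernel pair of $F\nu_Z$, which has a retraction $r$. The morphism $t$ with
$t.Fp=\id$ and $t.Fq=F\nu_Z.r$ exhibits $F\nu_Z$ as a split equalizer of
$Fp,Fq$. By (B1), $\nu_Z$ is the equalizer of $p,q$. On the other hand,
$\cB(-,Z)$ takes $p,q$ to the kernel pair of the map $\cB(\nu_Z,Z)$. A choice
of representatives for this equivalence relation makes it a contractible pair
in $\mathsf{Set}^{\mathrm{op}}$. So $p,q$ is $F_1$-contractible, and $F_1$
preserves its equalizer. Therefore $\cB(\nu_Z,Z):\cB(F_*FZ,Z)\to\cB(Z,Z)$ is a
coequalizer of sets. In particular it is surjective, so $\nu_Z$ has a
retraction.
\end{proof}

Theorem \ref{thm:optimal} concerns hypotheses on the functor $H_\cC$ alone. It
does not assert that (a) is necessary in each individual duoidal category.
Subcategories cannot be avoided if every $F$ is to be realized, because the
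unit of $H\dashv G$ is always invertible at $I$.

\section{Independence of the hypotheses}\label{sec:examples}

We turn to examples with $\cC=\cM$. Let $\vect$ be the category of finite
dimensional vector spaces over a field $k$. In this section the $\cE_i$ and
$F_i$ are $k$-linear, and $\cE_n=\vect$. We replace $\cN$ by its full
subcategory of functors which are linear on each level. This contains $I$, $J$
and $A$, and it is closed under both products and retracts, so Proposition
\ref{prop:N} still holds. Linear functors on $\vect$, and natural
transformations between them, are identified with their values at $k$.

We use two simple observations. First, if $\cL$ is a monoidal category with
finite coproducts and split idempotents, then so is the slice category $\cL/J$,
all structure being created by $\cL/J\to\cL$. A Galois bimonoid $A$ as in Lemma
\ref{lem:initial} gives such a bimonoid $\varepsilon:A\to J$ in $\cL/J$.
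Second, let $S$ be an object of an additive category $\cZ$ with split
idempotents. Then $W\mapsto S\oplus W$ is an equivalence
\begin{equation}\label{eq:points}
\cZ\ \simeq\ \{\text{factorizations }S\to X\to S\text{ of }\id_S\},
\end{equation}
which is compatible with additive functors.

\begin{lemma}\label{lem:one}
For $n=1$, the functor $H$ of $\cM=\cN/J$ is equivalent to $F_1$. The functor
$Y$ of the Galois bimonoid $A$ is equivalent to $F_1$ followed by a
conservative functor.
\end{lemma}

\begin{proof}
Evaluation at $k$ identifies $\cN$ with the category of objects of $\cE$ under
$Ik=R_1k$. The comonad $(-)\bullet I$ is the coreflection onto level $0$. So an
object of $\cM^I$ is an object $X\in\cN$ of level $0$ with a morphism to $J$,
equivalently to $I$. An object of $\cM_J$ is a factorization $J\to X\to J$ of
the identity. By \eqref{eq:points}, $\cM^I\simeq\cE_0$ and $\cM_J\simeq\vect$.
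Under these equivalences $G$ becomes $R_1$, so $H$ becomes $F_1$. Finally, $Y$
takes $Ik\oplus b$ to $Ak\oplus F_1b$, and $v\mapsto Ak\oplus v$ is
conservative.
\end{proof}

\begin{proposition}\label{prop:examples}
There are Galois bimonoids in duoidal categories with split idempotents such
that, respectively,
\begin{itemize}
\item[(1)] $H$ is a comonadic Maschke functor which is not separable;
\item[(2)] $H$ is a Maschke functor and $K$ is not an equivalence.
\end{itemize}
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:one} to the category $\cE_0$ of finite dimensional
modules over a finite dimensional $k$-algebra $B$.

(1) Let $B$ be an inseparable field extension of $k$, and $F_1$ the forgetful
functor. It is an exact and conservative left adjoint, hence comonadic. It is
Maschke since $B$ is a field. If it were separable, then the actions
$b\otimes_kB\to b$ would have a natural section \cite{Ra}. At $b=B$, this would
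make $B$ separable over $k$.

(2) Let $B=k[x]/(x^2)$ and $F_1b=b\oplus b/bx$. Then $R_1k\cong B\oplus k$.
Every module is a direct sum of copies of $B$ and $k$, so $F_1$ is Maschke. Let
$i:k\to B$ be the inclusion of the socle. The pair
\begin{equation}\label{eq:pair}
(\id,0),\ (\id,i):k\rightrightarrows k\oplus B
\end{equation}
has equalizer $0$. Its image under $F_1$ is contracted by $(\id,-s)$, for any
$s$ with $F_1i.s.F_1i=F_1i$. The equalizer of that image is $\ker F_1i$, which
is non-zero since $i$ vanishes modulo $x$. By Lemma \ref{lem:one}, we have a
$Y$-contractible pair whose equalizer $Y$ does not preserve. So $Y$ is not
comonadic.
\end{proof}

To deal with comonadic $H$ we take $n=2$, with $F_2F_1$ comonadic and $F_1$ not
comonadic. The functor $H$ of $\cN/J$ still involves $F_1$, through the values
of the functors on $\cE_1$. We remove this obstacle by lifting those values to
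$\Desc(F_1)$.

\begin{theorem}\label{thm:counter}
There is a Galois bimonoid in a duoidal category with split idempotents such
that $H$ is comonadic and $K$ is not an equivalence.
\end{theorem}

\begin{proof}
Let $\cE_0$ be the category of finite dimensional $k[x]/(x^2)$-modules,
$\cE_1=\vect\times\vect$ and $\cE_2=\vect$. Put $F_1b=(b,b/bx)$ and let $F_2$
be the first projection. Thus $F_2F_1$ is exact and conservative.

Let $\ov F:\Desc(F_1)\to\cE_1$ be the forgetful functor, with right adjoint
$\ov R$. Its domain is linear and finitely cocomplete. Let $\Gamma$ be the
right adjoint of $K_{F_1}$, and choose $R_1=\Gamma\ov R$. The counit of
$K_{F_1}\dashv\Gamma$ gives $\epsilon:F_1\Gamma\to\ov F$, which is invertible
on cofree comodules. By (B2) and the exactness of $F_2F_1$, the transformation
$F_2\epsilon$ is invertible everywhere.

{\em The duoidal category.} Let $\ov\cE$, $\ov\cN$, $\ov I$ and $\ov A$ be
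associated to the single adjunction $\ov F\dashv\ov R$. Define
$\pi:\ov\cE\to\cE$ to be $\Gamma$ on level $0$ and the identity on level $1$.
On a morphism between the levels, written as $M\to\ov Ra$, it acts by $\Gamma$.
Let $\cL$ be the monoidal subcategory of $\ov\cN\times\cN$ whose objects
$(\ov X,X)$ and morphisms $(\ov\phi,\phi)$ are those satisfying
$$
\pi\ov X=X\pi,\qquad\pi\ov\phi=\phi\pi.
$$
These equations say exactly that on levels $0$ and $1$, the functor $X$ and the
transformation $\phi$ are determined by $\ov X$ and $\ov\phi$; via
$Xa=\pi\ov Xa$, $Xc_a=\pi\ov X\ov c_a$ and $\phi_a=\pi\ov\phi_a$ for
$a\in\cE_1$. The rest of $X$ is given by the image of the universal arrow
$R_2k\to k$. Hence, writing $\Psi\ov X=\pi\ov XR_2k$, the category $\cL$ is
equivalent to the comma category of triples
\begin{equation}\label{eq:triples}
(\ov X\in\ov\cN,\ e\in\cE,\ \Psi\ov X\to e)
\qquad\text{with}\quad|\ov X|=\min(1,|e|).
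\end{equation}
Here $|e|=|X|$. Idempotents split componentwise, and $(\ov I,\Psi\ov I,\id)$ is
initial; it corresponds to $(\ov I,I)$. The coproduct of triples with
components $\ov X,e$ and $\ov P,e'$ consists of $\ov X+\ov P$ and the colimit
of
$$
e\leftarrow\Psi\ov X\to\Psi(\ov X+\ov P)\leftarrow\Psi\ov P\to e'.
$$
So $\cL$ and $\cM=\cL/J$ are duoidal categories with split idempotents.

{\em The bimonoid.} The triple $(\ov A,\Psi\ov A,\id)$ is initial among those
of positive level, so Lemma \ref{lem:initial} applies to it. Since
$\epsilon\ov R$ is invertible, the corresponding pair is $(\ov A,A)$, for a
suitable choice of the universal arrows defining $A$. Let $(\ov Q,Q)$ have
positive level. By Proposition \ref{prop:N}, the components of a morphism from
$(\ov Q\bullet\ov I,Q\bullet I)$ to an object of positive level extend
uniquely to morphisms $\ov\psi$ and $\psi$ on $\ov Q\bullet\ov A$ and
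$Q\bullet A$. The transformations $\pi\ov\psi$ and $\psi\pi$ agree after
precomposition with $\eta Q\pi$, whose components are epimorphisms. So they are
equal. Hence our bimonoid, to be called $A$ again, is Galois in $\cL$ and in
$\cM$.

{\em The functor $H$ is comonadic.} Consider the additive categories of triples
\begin{align*}
\cZ&=\{(W:\cE_1\to\Desc(F_1),\ b\in\cE_0,\ w:\Gamma WR_2k\to b)\},\\
\cZ'&=\{(N:\cE_1\to\cE_1,\ v\in\cE_2,\ y:F_2NR_2k\to v)\},
\end{align*}
where $W$ and $N$ are linear. By \eqref{eq:triples}, the objects of level $0$
in $\cL$ are the objects of $\cZ$ under $(\ov R,R_1R_2k,\id)$. The objects of
$\cL$ under $J$ are the objects of $\cZ'$ under $(\id,k,\id)$. As in Lemma
\ref{lem:one}, it follows from \eqref{eq:points} that $\cM^I\simeq\cZ$ and
$\cM_J\simeq\cZ'$. The functor $G=(-)\bullet I$ becomes
$$
G(N,v,y)=(\ov RN,\ R_1R_2v,\ R_1\tilde y),
$$
where $\tilde y:NR_2k\to R_2v$ is the transpose of $y$. A morphism
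$(W,b,w)\to G(N,v,y)$ transposes to a pair $\phi:\ov FW\to N$,
$f:F_2F_1b\to v$ with $f.F_2F_1w=y.F_2\phi_{R_2k}.F_2\epsilon$. Therefore
$$
H(W,b,w)=(\ov FW,\ F_2F_1b,\ F_2F_1w.(F_2\epsilon)^{-1}).
$$
This functor is conservative. Given an $H$-contractible pair, its first
components have a pointwise equalizer preserved by the comonadic functor
$\ov F$. Its second components have an equalizer preserved by the exact functor
$F_2F_1$. In both $\cZ$ and $\cZ'$, equalizers of the two components assemble
to an equalizer, the third entry being induced by the universal property of the
second. So $H$ is comonadic by (B3).

{\em The functor $Y$ is not comonadic.} The functor
$j:\cE_0\to\cZ\simeq\cM^I$, $b\mapsto(0,b,0)$, preserves equalizers. Let
$j':\cE_1\to\cM_A$ take $a$ to $(\ov A,\Psi\ov A\oplus a,\mathrm{in}_1)$, mapped
to $J$ through its projection onto $A$. This functor is conservative, and the
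formula for coproducts gives $Yj\cong j'F_1$. As before, the pair
\eqref{eq:pair} is $F_1$-contractible and $F_1$ does not preserve its
equalizer. So its image under $j$ is a $Y$-contractible pair whose equalizer
$Y$ does not preserve. Hence $K$ is not an equivalence.
\end{proof}

\section{The Fundamental Theorem in an arbitrary duoidal category}
\label{sec:general}

In this section $A$ is a weak bimonoid in a duoidal category $\cM$ with split
idempotents, and nothing is assumed about $H$. The notions of weak bimonoid and
Hopf module are invariant under $\ast$. So Section \ref{sec:wb} has a dual,
whose ingredients we mark by a prime. There are a forgetful functor
$V':\cM_J^{L_\circ}\to\cM_J$, a comparison functor
$K':\cM_J^{L_\circ}\to\cM^A_A$, and a {\em co-Galois morphism} $\beta'$
(cf.\ \cite{BL} for bimonoids). By \eqref{eq:retract}, $K'$ is a natural
retract of $K_0'V'$. Here $K_0'$ takes a $J$-module $(N,\xi)$ to $N\bullet A$,
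with the coaction $N\bullet\Delta$ and the action $(N\bullet\mu).s_A$, where
$$
s_X=(\xi\bullet(X\circ A)).\zeta:\
(N\bullet X)\circ(J\bullet A)\to N\bullet(X\circ A).
$$
The morphism $s_X$ is natural in $X$. Since $\eta=(\tau\bullet\eta).\delta$,
unitality of $\zeta$ and of $\xi$ gives
$s_X.((N\bullet X)\circ\eta)=N\bullet(X\circ\eta)$. Associativity of $\zeta$
gives the first of the following equations, and the second then follows:
\begin{equation}\label{eq:strength}
\alpha_{N\bullet A}=(N\bullet\alpha_A).s_{A\bullet A},\qquad
\chi_{N\bullet A}=N\bullet\chi_A.
\end{equation}

Call a Hopf module {\em injective} if it is a retract of some $CQ$. Dually,
call it {\em projective} if it is a retract of a value of the left adjoint of
the forgetful functor $\cM^A_A\to\cM^A$.

\begin{lemma}\label{lem:split}
The transformation $\nu K':K'\to CUK'$ has a natural retraction. In particular,
the values of $K'$ are injective. Dually, the values of $K$ are projective.
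\end{lemma}

\begin{proof}
Having a natural retraction passes to natural retracts, so it suffices to treat
$K_0'$. For $M=N\bullet A$, with action $\gamma$, put
$e=N\bullet\varepsilon\bullet A$ and $r=e.\iota:CUM\to M$. This is natural in
$N$. By (W1) it is a morphism of comodules, and
$r.\nu_M=e.(N\bullet\Delta)=\id$. By \eqref{eq:strength}, \eqref{eq:counit} and
the naturality of $s$,
$$
e.\alpha_M
=(N\bullet\mu).(N\bullet(((\varepsilon\bullet A).\chi_A)\circ A)).s_{A\bullet A}
=\gamma.((e.\chi_M)\circ A).
$$
Precomposing with $\iota\circ A$ and using $\chi_M.\iota=\iota$ shows that $r$
is a morphism of modules.
\end{proof}

\begin{lemma}\label{lem:coinv}
For any $J$-module $N$, the functor $\cM^A_A(K_0-,N\bullet A)$ on $\cM^I$ is
represented by $G(N\bullet L_\circ)$.
\end{lemma}

\begin{proof}
Let $(M,\gamma,\varrho)$ be a Hopf module and $(Z,\varrho_Z)$ an $I$-comodule.
Module morphisms $h:Z\circ A\to M$ correspond bijectively to $I$-comodule
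morphisms
$$
g=((h.(Z\circ\eta))\bullet I).\varrho_Z:Z\to M\bullet I.
$$
Such an $h$ is a morphism of Hopf modules if and only if
$\nu_M.h=Ch.\nu_{K_0Z}$. Both sides are module morphisms, so this can be tested
after composition with $Z\circ\eta$ and with $\iota$. It then reads
$$
\varrho.(M\bullet\tau).g
=(\gamma\bullet A).\zeta.((M\bullet I)\circ\Delta.\eta).g,
$$
where the right hand side equals $\chi_M.(M\bullet\eta).g$. Equivalently, $g$
equalizes the $I$-comodule morphisms
$$
\varrho\bullet I,\quad
((\chi_M.(M\bullet\eta))\bullet I).(M\bullet\delta)\ :\
M\bullet I\rightrightarrows M\bullet A\bullet I.
$$
For $M=N\bullet A$, this pair is the image under $N\bullet(-)$ of the pair in
(W2), by \eqref{eq:strength}. The equalizer in (W2) is split, so our pair has
the equalizer $N\bullet L\cong(N\bullet L_\circ)\bullet I$. Here
$N\bullet L_\circ$ is a $J$-module, since $J$ is a bimonoid.
\end{proof}

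\begin{theorem}\label{thm:general}
For any weak bimonoid $A$ in any duoidal category $\cM$ with split idempotents,
the following are equivalent.
\begin{itemize}
\item[(a)] The Galois morphism $\beta$ and the co-Galois morphism $\beta'$ are
invertible.
\item[(b)] $K$ has a fully faithful right adjoint and $K'$ has a fully faithful
left adjoint.
\end{itemize}
If they hold, then for a morphism $f$ in $\cM^I_L$, $Kf$ is invertible if and
only if $f\circ J$ is. Thus $K$ exhibits $\cM^A_A$, up to equivalence, as the
localization of $\cM^I_L$ at the morphisms inverted by $(-)\circ J$.
\end{theorem}

\begin{proof}
(b)$\Rightarrow$(a). If $K\dashv\Gamma$, then $\Gamma C\cong Y_*$, and under
this isomorphism $\beta_Q$ is the counit at $CQ$. So it is invertible if
$\Gamma$ is fully faithful. The claim for $\beta'$ is dual.

(a)$\Rightarrow$(b). Let $\cI$ be the full subcategory of $\cM^I_L$ on the
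retracts of the objects $Y_*Q$. The bijection
$$
\cM^I_L(Z,Y_*Q)\cong\cM_A(YZ,Q)\cong\cM^A_A(KZ,CQ)
$$
takes $f$ to $\beta_Q.Kf$. Since $\beta$ is invertible, it follows that
\begin{equation}\label{eq:bij}
K:\cM^I_L(Z,W)\to\cM^A_A(KZ,KW)
\quad\text{is bijective for all $Z$ and all $W\in\cI$.}
\end{equation}
As idempotents split, $K$ restricts to an equivalence between $\cI$ and the
full subcategory of injective Hopf modules. Hence injective Hopf modules are
projective, by Lemma \ref{lem:split}. Dually, since $\beta'$ is invertible,
$K'$ restricts to an equivalence between a full subcategory of its domain and
the full subcategory of projective Hopf modules. Write $T=CU$. Transporting the
retraction of Lemma \ref{lem:split} along this equivalence gives retractions
$r_P:TP\to P$ of $\nu_P$, for all projective $P$, which are natural with
respect to {\em all} morphisms between projective Hopf modules.

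Let $M$ be any Hopf module. Then $TM$ and $T^2M$ are injective, hence
projective. Put $p=r_{TM}.T\nu_M:TM\to TM$. Naturality of $r$ and of $\nu$
gives
$$
\nu_{TM}.p=r_{T^2M}.T(\nu_{TM}.\nu_M)=r_{T^2M}.T(T\nu_M.\nu_M)=T\nu_M.p.
$$
Since $U$ is comonadic, $\nu_M$ is the equalizer of $\nu_{TM}$ and $T\nu_M$. So
$p=\nu_M.q$ for some $q$. Also $p.\nu_M=r_{TM}.\nu_{TM}.\nu_M=\nu_M$, whence
$q.\nu_M=\id$. Thus every Hopf module is injective, and $K$ restricts to an
equivalence $\cI\to\cM^A_A$. By \eqref{eq:bij}, its inverse followed by the
inclusion of $\cI$ is a fully faithful right adjoint $\Gamma$ of $K$. The claim
for $K'$ is dual.

It remains to identify the morphisms inverted by $K$. If $Kf$ is invertible,
then so is $HVf=f\circ J$ by (W4). Conversely, let $HVf$ be invertible and let
$M$ be a Hopf module. It is projective, so it is isomorphic to a value of $K'$,
and hence it is a retract of some $N\bullet A$. By \eqref{eq:retract},
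$V\Gamma$ is right adjoint to $K_0$. So $V\Gamma M$ is a retract of
$G(N\bullet L_\circ)$ by Lemma \ref{lem:coinv}. Since $V$ is separable,
$\Gamma M$ is a retract of $V_*V\Gamma M$, and thus of
$V_*G(N\bullet L_\circ)$. Therefore the map
$\cM^A_A(Kf,M)\cong\cM^I_L(f,\Gamma M)$ is a retract of the bijection
$\cM_J(HVf,N\bullet L_\circ)$. So it is bijective for every $M$, and $Kf$ is
invertible.
\end{proof}

\begin{corollary}\label{cor:general}
Let $A$ be a weak bimonoid in a duoidal category with split idempotents.
\begin{itemize}
\item[(1)] If $\beta$ and $\beta'$ are invertible, then $K$ is an equivalence
if and only if $HV$ is conservative. This is the case whenever $H$ is
conservative.
\item[(2)] Both $K$ and $K'$ are equivalences if and only if $\beta$ and
$\beta'$ are invertible and $HV$ and $GV'$ are conservative.
\end{itemize}
\end{corollary}

\begin{proof}
A functor with a fully faithful adjoint is an equivalence if and only if it is
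conservative. Apply Theorem \ref{thm:general} and its dual.
\end{proof}

The co-Galois morphism cannot be omitted from these statements. In the example
of Theorem \ref{thm:counter}, $\beta$ is invertible and $H$ is conservative.
There $K$ is fully faithful by Theorem \ref{thm:fthm}~(1) without being an
equivalence, so it has no fully faithful right adjoint. On the other hand,
proper localizations occur in familiar duoidal categories.

\begin{example*}
The bimodules over a $k$-bialgebra $B$ form a duoidal category, with
$\circ=\otimes_B$, $I=B$, $\bullet=\otimes_k$ and $J=k$ (cf.\ \cite{ABCS}). A
bialgebra morphism from $B$ to a Hopf algebra $A$ makes $A$ a bimonoid in it.
In Sweedler's notation, $\beta$ and $\beta'$ are
$$
(q\otimes b)\otimes_Ba\mapsto qa_1\otimes ba_2,\qquad
z\otimes_Ba\mapsto(z_0\otimes_B1)\otimes z_1a.
$$
In terms of the antipode $S$, their inverses are
$$
q\otimes a\mapsto(qS(a_1)\otimes1)\otimes_Ba_2,\qquad
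(z\otimes_B1)\otimes a\mapsto z_0\otimes_BS(z_1)a.
$$
So Theorem \ref{thm:general} applies. The counit
$(N\otimes B)\otimes_Bk\to N$ of $H\dashv G$ is invertible, so $H$ inverts the
unit. At the free bimodule $B\otimes B$ with the diagonal coaction, the unit is
$b\otimes b'\mapsto b_1\otimes b_2b'$, which is invertible only if $B$ is a
Hopf algebra. For all other $B$, the functor $H$ is not conservative, and $K$
is a localization which is not an equivalence.
\end{example*}

\end{document}
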